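\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\TMF}{TMF}
\DeclareMathOperator{\Td}{Td}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{$\beta$-family congruences and the elliptic genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Behrens and Laures expressed the $f$-invariant of a class on the $2$-line of
the $p$-local Adams--Novikov spectral sequence, for $p \ge 5$, in terms of the
modular form which the spectrum $Q(\ell)$ attaches to it. We give a short
proof of their formula. It consists of applying one ring homomorphism,
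supplied by the Tate curve, to the equation which says that an element of
$BP_*$ is invariant modulo $(p^k,v_1^j)$. It needs no change-of-rings theorem,
no density theorem and no computation of elliptic cooperations, and it allows
$\ell$ to be any prime other than $p$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The $e$-invariant of J.F.~Adams \cite{Adams} embeds the $1$-line of the
Adams--Novikov spectral sequence in $\QQ/\ZZ$, degree by degree. By the work
of Conner and Floyd \cite{CF}, it is a Todd genus: if $y \in BP_*$ is
invariant modulo $p^k$, the class determined by the fraction $y/p^k$ has
$e$-invariant $\Td(y)/p^k$, up to sign. On the $2$-line the corresponding role
is played by the $f$-invariant of G.~Laures \cite{Laures}. At a prime
$p \ge 5$ this is a homomorphism
$$ f: \Ext^{2,2t}_{BP_*BP}(BP_*,BP_*) \rightarrow
D_\QQ/(D + (M_0)_\QQ + (M_t)_\QQ), $$
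where $M_t$ denotes the modular forms of weight $t$ and $D$ the ring of
divided congruences.

A second way of attaching modular forms to the $2$-line was found by
M.~Behrens \cite{Behrens09}, using his spectrum $Q(\ell)$. It assigns to a
class $x$ an invariant $f'(x)$, represented by a mod $p^k$ modular form
$\varphi$ of weight $t+j(p-1)$ for suitable $j$ and $k$. Behrens and Laures
\cite[Thm.~4.2]{BL} proved, for $\ell$ a topological generator of
$\ZZ_p^\times$, that
\begin{equation}\label{eq:BL}
f(x) = p^{-k}E_{p-1}^{-j}(\varphi - q^0(\varphi)).
\end{equation}

Our aim is to give a simpler proof of (\ref{eq:BL}), valid for every prime
$\ell \ne p$ (Theorem~\ref{thm:main}). We obtain it from the analog of the
Conner--Floyd formula: if $x$ is determined by the fraction $y/(p^kv_1^j)$,
and $\Phi$ is the elliptic genus, then
\begin{equation}\label{eq:genus}
f(x) = \Phi(y)/p^k.
\end{equation}
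The argument runs as follows. Invariance of $y$ means that
$$ \eta_R(y) - \eta_L(y) \equiv v_1^j w \mod p^k $$
for some $w \in BP_*BP$. The Tate curve provides a ring homomorphism
$\rho: BP_*BP \to D$, and $f(x) = \rho(w)/p^k$. Since $\rho(v_1^j) \equiv 1$
modulo $p^k$, we may read off $\rho(w)$ from the congruence without knowing
$w$.

The proof in \cite[Sec.~4]{BL} starts from the form $\varphi$. It therefore
first shows that the target of $f'$ consists of primitives over $\TMF_*\TMF$.
That step rests on the change-of-rings theorems of Morava and of
Hovey--Strickland \cite{HS}, on the analysis of the second monochromatic layer
of $Q(\ell)$ in \cite{Behrens09}, and on the density theorem of
Behrens--Lawson \cite{BLawson}, which is the source of the hypothesis on
$\ell$. The proof goes on to invoke the geometric boundary theorem for
generalized Moore spectra and the computation of $K_*\TMF[\frac16]$ from
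\cite{Laures}. We start from $y$, of which both invariants are images, and use
none of these results. We keep the standard cochain description of the
connecting homomorphisms. Beyond that we need only classical facts about
formal group laws and $q$-expansions, together with the theorem of
Miller--Ravenel--Wilson on which the definition of $f'$ is based.

The work closest in method is that of J.~Hornbostel and N.~Naumann \cite{HN}.
Up to a sign convention, the map $\rho$ and the rule $f(x)=\rho(w)/p^k$ appear
in \cite[Secs.~2.2, 2.3, 3.1]{HN}, where the integrality of $\rho$ is taken
from the topological $q$-expansion principle of \cite{Laures}. They use the
rule to compute the $f$-invariants of two infinite families. The link between
$D$ and the formal group of the Tate curve, which they also explain, goes back
to Katz \cite{Katz75}. What we add is that $\rho$, applied to the defining
equation of an arbitrary primitive, proves the whole of (\ref{eq:BL}).
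H.~von~Bodecker \cite{vB} recast the argument of \cite{BL} for level $3$ at
the prime $2$, and his computations already exploit the congruence
$v_1^j \equiv 1$ in $D/2^k$. G.~Powell \cite{Powell} compared $f$ and $f'$ by
chromatic methods for classes coming from the double transfer.

\begin{remark}
Our proof of (\ref{eq:genus}) uses $p \ge 5$ only to have a Weierstrass cubic
over the ring of holomorphic modular forms. At $p=2$ one may substitute the
cubic $Y^2+a_1XY+a_3Y=X^3$ of level $\Gamma_1(3)$, with a cube root of unity
adjoined to the coefficients, and at $p=3$ the cubic $Y^2=X^3+a_2X^2+a_4X$ of
level $\Gamma_1(2)$. The same proof then gives (\ref{eq:genus}) for the
$f$-invariant of that level. We do not consider $f'$ at these primes.
\end{remark}

Sections~\ref{sec:f} and \ref{sec:f'} recall the definitions of $f$ and $f'$
and establish the properties we need. Section~\ref{sec:relation} contains the
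proof of (\ref{eq:BL}). In Section~\ref{sec:examples} we evaluate some
$5$-primary $f$-invariants by hand.

\section{The $f$-invariant}\label{sec:f}

Fix a prime $p \ge 5$. We write $\Ext^{s,*}(N)$ for
$\Ext^{s,*}_{BP_*BP}(BP_*,N)$. The group $\Ext^{2,2t}(BP_*)$ vanishes for
$t \le 0$, so we assume $t>0$. Our sign conventions are those of \cite{BL}.

Let $T = \TMF_{(p)}$, and let
$$ M_* = \pi_{2*}T = \ZZ_{(p)}[E_4,E_6,\Delta^{-1}] $$
be the ring of modular forms meromorphic at the cusp, graded by weight. For
$g$ in $D_\QQ = \bigoplus_i (M_i)_\QQ$, let $g(q)$ be the sum of the
$q$-expansions of its components, and let $q^0(g)$ be the constant term of
$g(q)$. The $p$-local ring of divided congruences and the $p$-primary part of
the target of the $f$-invariant are
$$ D = \{ g \in D_\QQ : g(q) \in \ZZ_{(p)}((q)) \}, \qquad
W_t = D_\QQ/(D + (M_0)_\QQ + (M_t)_\QQ). $$
In particular, congruences modulo $p^kD$ may be checked on $q$-expansions.

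The standard orientation $BP \to T$ induces the elliptic genus
$$ \Phi: BP_* \rightarrow \ZZ_{(p)}[E_4,E_6] \subset M_*. $$
It classifies the $p$-typification of the formal group law of the cubic
\begin{equation}\label{eq:cubic}
Y^2 = X^3 - \tfrac{1}{48}E_4X + \tfrac{1}{864}E_6
\end{equation}
in the parameter $z=-X/Y$. Although $q^0$ is not multiplicative on $M_*$, it
is multiplicative on holomorphic forms. Hence
$\Phi_0 = q^0 \circ \Phi: BP_* \to \ZZ_{(p)}$ is a ring homomorphism.

The groups $\Ext^{s,*}(BP_*)$ are the cohomology of the cobar complex
$\Omega^s = \pi_* BP^{\wedge s+1}$. This complex is torsion free, and
$\Omega^s_\QQ = (BP_* \otimes \QQ)^{\otimes s+1}$. In these terms
$\eta_L(a) = a \otimes 1$, $\eta_R(a) = 1 \otimes a$, and
$$ d(a) = 1 \otimes a - a \otimes 1, \qquad
d(a \otimes b) = 1 \otimes a \otimes b - a \otimes 1 \otimes b
+ a \otimes b \otimes 1. $$

The $f$-invariant (\cite{Laures}, in the form given in \cite[Sec.~4]{BL}) is
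defined on $2$-cocycles by applying $\pi_{2t}$ to the composite
$$ BP^{\wedge 3} \rightarrow T^{\wedge 3}
\xrightarrow{\mathit{ch}^0q^0 \wedge q^0 \wedge 1}
H\QQ \wedge K_{(p)} \wedge T $$
and projecting from $\pi_{2t}(H\QQ \wedge K_{(p)} \wedge T) = D_\QQ$ to $W_t$.
Here $q^0: T \to K_{(p)}$ induces the constant term on homotopy groups, and
$\mathit{ch}^0$ is the degree zero part of the Chern character. Since the
target is rational, the definition amounts to the formula
\begin{equation}\label{eq:deff}
f\Big[\sum a \otimes b \otimes c\Big]
= \sum \varepsilon(a)\,\Phi_0(b)\,\Phi(c) \in W_t,
\end{equation}
where $\varepsilon: BP_* \otimes \QQ \to \QQ$ is the projection to degree
zero. This formula is all we shall use.

Define a ring homomorphism
$$ \rho: \Omega^1_\QQ \rightarrow D_\QQ, \qquad
\rho(a \otimes b) = \Phi_0(a)\Phi(b). $$

\begin{lemma}\label{lem:coboundary}
If $u \in \Omega^1_\QQ$ has degree $2t$ and $du \in \Omega^2$, then
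$f[du] = \rho(u)$ in $W_t$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be homogeneous, of total degree $2t$. The right-hand side of
(\ref{eq:deff}), evaluated on $d(a \otimes b)$, is
$$ \Phi_0(a)\Phi(b) - \varepsilon(a)\Phi(b) + \varepsilon(a)\Phi_0(b). $$
The second term vanishes unless $b$ has degree $2t$, so it lies in
$(M_t)_\QQ$. The third is a constant, so it lies in $(M_0)_\QQ$.
\end{proof}

The next lemma uses two classical facts.
\begin{enumerate}
\item[(a)] For a $\ZZ_{(p)}$-algebra $R$, ring homomorphisms $BP_*BP \to R$
correspond to strict isomorphisms between $p$-typical formal group laws over
$R$. The two laws are classified by the composites with $\eta_L$ and $\eta_R$
\cite[App.~A2.1]{Ravenel}.
\item[(b)] On $q$-expansions, (\ref{eq:cubic}) becomes the Tate curve with its
canonical differential. Its formal group law is strictly isomorphic over
$\ZZ_{(p)}[[q]]$ to the multiplicative law \cite[App.~1]{Katz73},
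\cite[Sec.~2.6]{AHS}.
\end{enumerate}

\begin{lemma}\label{lem:Tate}
We have $\rho(BP_*BP) \subseteq D$. Moreover $\Phi(v_1)(q) \equiv 1$, and
hence $\Phi_0(v_1) \equiv 1$, modulo $p$.
\end{lemma}

\begin{proof}
Let $F_q$ be the law over $\ZZ_{(p)}[[q]]$ classified by
$a \mapsto \Phi(a)(q)$. By (b) it is strictly isomorphic to the multiplicative
law. Setting $q=0$, so is the law $F_0$ classified by $\Phi_0$. Thus $F_0$ and
$F_q$ are strictly isomorphic over $\ZZ_{(p)}[[q]]$, and (a) gives a ring
homomorphism
$$ BP_*BP \rightarrow \ZZ_{(p)}[[q]], \qquad
\eta_L(a) \mapsto \Phi_0(a), \quad \eta_R(b) \mapsto \Phi(b)(q). $$
The images of $\eta_L$ and $\eta_R$ generate $BP_*BP$ rationally, so this
homomorphism is the $q$-expansion of $\rho$. This proves the first claim.

Modulo $p$, the $p$-series of a $p$-typical law begins with $v_1z^p$. The
coefficient of $z^p$ is unchanged by strict isomorphisms, and it is $1$ for
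the multiplicative law. This proves the second claim.
\end{proof}

\section{The invariant $f'$}\label{sec:f'}

From now on $(j,k)$ denotes a pair of positive integers with
$p^{k-1} \mid j$. In any commutative ring, the binomial theorem gives
\begin{equation}\label{eq:binomial}
a \equiv b \bmod p \quad \Longrightarrow \quad a^j \equiv b^j \bmod p^k.
\end{equation}
As $\eta_R(v_1) \equiv \eta_L(v_1)$ modulo $p$, multiplication by $v_1^j$
commutes with $d$ modulo $p^k$. The comodule $BP_*/(p^\infty,v_1^\infty)$ is
the filtered colimit of the comodules $BP_*/(p^k,v_1^j)$, suitably shifted in
degree, along the maps $y \mapsto y/(p^kv_1^j)$. Let
$$ \delta: \Ext^{0,2t}(BP_*/(p^\infty,v_1^\infty)) \rightarrow
\Ext^{1,2t}(BP_*/p^\infty) \rightarrow \Ext^{2,2t}(BP_*) $$
be the composite of the connecting homomorphisms of the sequences
\begin{gather*}
0 \to BP_*/p^\infty \to BP_*/p^\infty[v_1^{-1}] \to
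BP_*/(p^\infty,v_1^\infty) \to 0, \\
0 \to BP_* \to BP_*[p^{-1}] \to BP_*/p^\infty \to 0.
\end{gather*}

Cohomology commutes with filtered colimits. So every element of the source of
$\delta$ can be written as $y/(p^kv_1^j)$, where $y \in BP_*$ is homogeneous
and satisfies
\begin{equation}\label{eq:primitive}
\eta_R(y) - \eta_L(y) = \eta_L(v_1)^j\, w + p^k w'
\end{equation}
for some $w,w' \in BP_*BP$, with $w$ of degree $2t$. This equation says that
the first connecting homomorphism sends $y/(p^kv_1^j)$ to the class of
$w/p^k$. By the definition of the second, $d(w/p^k)$ lies in $\Omega^2$ and
\begin{equation}\label{eq:delta}
\delta\big(y/(p^kv_1^j)\big) = [d(w/p^k)].
\end{equation}

Miller, Ravenel and Wilson \cite{MRW} proved that $\delta$ is an isomorphism
for $p$ odd and $t>0$. This is what allows $f'$ to be defined, as follows
\cite[Sec.~3]{BL}. For a prime $\ell \ne p$, the spectrum $Q(\ell)$ of
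\cite{Behrens06} is the totalization of a semi-cosimplicial commutative ring
spectrum $Q(\ell)^\bullet$ with $Q(\ell)^0 = \TMF_p$. Put
$C(\ell)^\bullet = \pi_*Q(\ell)^\bullet$. Then
$$ f'(x) \in H^0(C(\ell)^\bullet/(p^\infty,v_1^\infty))
\subseteq M_*/(p^\infty,v_1^\infty) $$
is the image of $\delta^{-1}(x)$ under an orientation $BP \to \TMF_p$.

\begin{lemma}\label{lem:orientation}
This image is independent of the orientation, and it lies in $H^0$.
\end{lemma}

\begin{proof}
Two orientations $BP \to R$ of a commutative ring spectrum give a ring
homomorphism $BP_*BP \to \pi_*R$ which restricts to them along $\eta_L$ and
$\eta_R$. So the two images of $v_1^j$ agree modulo $p^k$, and by
(\ref{eq:primitive}) the two images of $y$ agree modulo $(p^k,v_1^j)$. For the
first claim take $R = \TMF_p$. For the second take $R = Q(\ell)^1$, oriented
through the two coface maps.
\end{proof}

We may therefore compute $f'$ with $\Phi$. By the von~Staudt--Clausen theorem
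$E_{p-1}(q) \equiv 1$ modulo $p$, and a homogeneous form whose $q$-expansion
is divisible by $p$ is itself divisible by $p$ \cite[Ch.~1]{Katz73}. So
Lemma~\ref{lem:Tate} recovers Deligne's congruence
$\Phi(v_1) \equiv E_{p-1}$ modulo $pM_*$. By (\ref{eq:binomial}), $v_1^j$ acts
on $M_*/p^k$ as $E_{p-1}^j$, and
\begin{equation}\label{eq:deff'}
f'\big(\delta(y/(p^kv_1^j))\big) = \frac{\Phi(y)}{p^kE_{p-1}^j}
\in M_*/(p^\infty,E_{p-1}^\infty).
\end{equation}
In general, to say that $f'(x)$ lies in
$$ \mathcal{B}_{t/j,k} = H^0(C(\ell)^\bullet/(p^k,v_1^j))_{2t+2j(p-1)} $$
and is represented by $\varphi \in M_{t+j(p-1)}/p^k$ is to say that
$f'(x) = \varphi/(p^kE_{p-1}^j)$.

The right-hand side of (\ref{eq:BL}) is read as in \cite{BL}. One regards
$\varphi$ as an element of $D/p^k$, where $E_{p-1}$ is a unit, and $p^{-k}$
denotes the evident map $D/p^k \to W_t$. The result depends only on the
fraction $\varphi/(p^kE_{p-1}^j)$, by the following lemma.

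\begin{lemma}\label{lem:theta}
There is a homomorphism $\theta$ from the weight $t$ part of
$M_*/(p^\infty,E_{p-1}^\infty)$ to $W_t$ such that, for all $(j,k)$ and all
$\varphi \in M_{t+j(p-1)}/p^k$,
$$ \theta\bigg(\frac{\varphi}{p^kE_{p-1}^j}\bigg) = p^{-k}\varphi
= p^{-k}E_{p-1}^{-j}(\varphi - q^0(\varphi)). $$
\end{lemma}

\begin{proof}
By (\ref{eq:binomial}), $E_{p-1}^j = 1$ in $D/p^k$. Hence $E_{p-1}$ acts
bijectively on $D_\QQ/D = \bigcup_k p^{-k}D/D$. The natural map
$M_*/p^\infty \to D_\QQ/D$ therefore extends over
$M_*/p^\infty[E_{p-1}^{-1}]$, and the extension sends
$\varphi/(p^kE_{p-1}^j)$ to $p^{-k}\varphi$. It carries $M_t/p^\infty$ into
the image of $(M_t)_\QQ$, and so induces $\theta$. The second equality holds
because $E_{p-1}^j=1$ in $D/p^k$ and constants vanish in $W_t$.
\end{proof}

\section{The relation between $f$ and $f'$}\label{sec:relation}

Let $\ell$ be any prime different from $p$.

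\begin{thm}\label{thm:main}
Let $x \in \Ext^{2,2t}(BP_*)$, and suppose that $f'(x)$ lies in
$\mathcal{B}_{t/j,k}$ and is represented by $\varphi$. Then
$$ f(x) = p^{-k}E_{p-1}^{-j}(\varphi - q^0(\varphi)) = p^{-k}\varphi
\quad \text{in } W_t. $$
\end{thm}

We record the case of the generators before giving the proof.

\begin{cor}
If the modular form $f_{i/j,k}$ represents $f'(\beta_{i/j,k})$, then
$$ f(\beta_{i/j,k}) = \frac{f_{i/j,k}}{p^kE_{p-1}^j}
= \frac{f_{i/j,k}}{p^k}. $$
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:theta}, the assertion is that $f(x) = \theta(f'(x))$. This
does not involve $j$, $k$ or $\varphi$, so we are free to choose $(j,k)$
afresh and write $x = \delta(y/(p^kv_1^j))$, with $y$, $w$ and $w'$ as in
(\ref{eq:primitive}). Applying the ring homomorphism $\rho$ to
(\ref{eq:primitive}) gives
$$ \Phi(y) - \Phi_0(y) = \Phi_0(v_1)^j\rho(w) + p^k\rho(w'). $$
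By Lemma~\ref{lem:Tate} and (\ref{eq:binomial}), the right-hand side is
congruent to $\rho(w)$ modulo $p^kD$. By (\ref{eq:delta}) and
Lemma~\ref{lem:coboundary}, we therefore have
$$ f(x) = p^{-k}\rho(w) = p^{-k}(\Phi(y) - \Phi_0(y)) = p^{-k}\Phi(y) $$
in $W_t$. This is (\ref{eq:genus}), and by (\ref{eq:deff'}) the last term is
$\theta(f'(x))$.
\end{proof}

\section{Examples at $p=5$}\label{sec:examples}

The forms listed in \cite[Sec.~5]{BL} were found by machine, up to a unit, and
D.~Larson \cite{Larson} extended the list to all generators of order $5$.
Formula (\ref{eq:genus}) also determines the unit. We illustrate this when $y$
is a power of $v_2$.

\begin{prop}
Let $p=5$, $i \ge 1$ and $m \ge 0$. Suppose that $5^{k-1} \mid j$, that
$j \le 5^m$, and that $5^{m+k-1} \mid i$. Then $v_2^i$ is invariant modulo
$(5^k,v_1^j)$, and
$$ f\big(\delta(v_2^i/(5^kv_1^j))\big) = \Delta^{2i}/5^k. $$
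\end{prop}

\begin{proof}
We first check that $\Phi(v_2) \equiv \Delta^2$ modulo $(5,E_4)$, an instance
of a known congruence (compare \cite{Landweber}). As $\Phi(v_2)$ is
holomorphic of weight $24$, it is congruent to $c\Delta^2$ for some
$c \in \FF_5$. The curve $Y^2=X^3+1$ over $\FF_5$ has $E_4=0$ and
$\Delta^2=-1$. It has six rational points, so the square of its Frobenius is
$-5$, and $[5](z) = -z^{25}$. Thus $v_2$ takes the value $-1$ on this curve,
and $c=1$.

If $a \equiv b$ modulo $(5,v)$ in a commutative ring, then
$a^{5^m} \equiv b^{5^m}$ modulo $(5,v^j)$. By (\ref{eq:binomial}), with
exponent $i/5^m$, it follows that $a^i \equiv b^i$ modulo $(5^k,v^j)$. Applied
to $\eta_R(v_2) \equiv \eta_L(v_2)$ modulo $(5,v_1)$, this proves the
invariance. Applied to the congruence above, it gives
$\Phi(v_2^i) \equiv \Delta^{2i}$ modulo $(5^k,E_4^j)$. The formula now follows
from (\ref{eq:deff'}) and Theorem~\ref{thm:main}.
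\end{proof}

In particular,
$$ f(\beta_{i/1,1}) = \frac{\Delta^{2i}}{5} \quad (1 \le i \le 4), \qquad
f(\beta_{5/5,1}) = \frac{\Delta^{10}}{5}, \qquad
f(\beta_{25/5,2}) = \frac{\Delta^{50}}{25}. $$
These agree with the corresponding six entries in \cite[Sec.~5]{BL}, and show
that the unit left open there is $1$ in each case.

\end{document}
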